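\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\pa{\partial}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of stability\\ for time-dependent inverse transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bal and Jollivet that the
time-dependent albedo operator stably determines the line integrals of
the absorption and the attenuated scattering coefficient, along every
ray and in every dimension $d\ge2$. The proof uses an explicit test
function and one small parameter. It needs no kernel for the multiple
scattering term, which is eliminated by the fact that three distinct
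points of a sphere are never collinear.
\end{abstract}

\section{Introduction}

In optical imaging, one sends particles into a body and records when,
where and in which direction they leave it. The map from the incoming
to the outgoing flux is the albedo operator. The inverse transport
problem asks to recover from it the absorption coefficient $\sigma$ and
the scattering coefficient $k$ of the body.

Choulli and Stefanov [CS1, CS2] proved uniqueness, for absorption
independent of direction, by splitting the albedo operator into its
ballistic, single scattering and multiple scattering parts. For
stationary measurements, this splitting was turned into stability
estimates by Wang [W] and by Bal and Jollivet [BJ1]. For time-dependent
measurements, Cipolatti, Motta and Roberty [CMR] obtained stability for
$\sigma$, and Bal and Jollivet [BJ2] for both coefficients. A survey is
given in [B].

The purpose of this paper is to simplify the proof of the main result
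of [BJ2], Theorem 3.1 there. The difficulty is to show that multiple
scattering cannot mask single scattering as the source concentrates on
a ray. In [BJ2], the double scattering kernel is computed by a
nonlinear change of variables and is bounded in $L^p$, $p<(d+1)/d$,
with separate arguments for $d=2$, $d=3$ and $d\ge4$. The estimate for
$k$ is then extracted through six successive limits. The closest
earlier simplification known to us is due to McDowall, Stefanov and
Tamasan [MST]. It concerns the stationary problem, gives estimates on
almost every ray, and replaces the $L^p$ bound by the result of [CS2]
that multiple scattering has an integrable kernel.

The argument below does not use such a kernel, or even its existence.
A particle that enters at time $0$ at $(x_0,v_0)$ and scatters exactly
once, into the direction $v$, afterwards has $x-x_0-tv$ on the line
$\R(v_0-v)$. An intermediate flight of duration $r$ in a direction
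$v_1$ shifts this vector by $r(v_1-v)$. The shift is transversal to the
line, because three distinct points $v_0,v_1,v$ of a sphere are not
collinear. Whatever its earlier history, a particle scattered at least
twice can therefore imitate single scattering only when $r$ lies in a
short interval. The resulting bound is uniform in the source, so that
source and detector can be concentrated at the same rate.

The other ingredients are borrowed. The three-term splitting is that of
[CS1]. Testing a concentrated source against functions of shrinking
support follows [W, BJ1, BJ2], and a discontinuous sign function is used
for this purpose in [MST]. The form $|kE_+-\tilde k\tilde E_+|$ of the
single scattering error appears, in the stationary case, in [BJ3].

Section \ref{sec:fwd} sets up the forward problem. Section
\ref{sec:stab} states the multiple scattering bound (Proposition
\ref{prop}), the main theorem (Theorem \ref{thm1}) and the H\"older
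estimates that follow from it (Theorem \ref{thm2}). The proposition is
proved in section \ref{sec:prop} and the theorems in section
\ref{sec:thm}. No result of the inverse transport literature is assumed.

\section{The forward problem}
\label{sec:fwd}

The material of this section is standard.

\subsection{Geometry and coefficients}

Let $X\subset\R^d$, $d\ge2$, be open, bounded and convex, with $C^1$
boundary, outer unit normal $\nu$, surface measure $d\mu$ and diameter
$D$. Write $V=\mathbb S^{d-1}$ and
\[
\Gamma_\pm=\{(x,v)\in\pa X\times V:\pm\nu(x)\cdot v>0\},\qquad
d\xi=|\nu(x)\cdot v|\,d\mu(x)\,dv,
\]
and let $\tau_\pm(x,v)=\inf\{s>0:x\pm sv\notin X\}\le D$.

For fixed $v$, the orthogonal projection onto $v^\perp$ maps each of the
sets $\{x:(x,v)\in\Gamma_\pm\}$ bijectively onto the projection of $X$,
with Jacobian $|\nu\cdot v|$. Hence the map
$(x,v)\mapsto(x+\tau_+(x,v)v,v)$ from $\Gamma_-$ to $\Gamma_+$ preserves
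$d\xi$, and Fubini's theorem gives
\begin{equation}\label{chords}
\int_{X\times V}f\,dx\,dv
=\int_{\Gamma_\pm}\int_0^{\tau_\mp(x,v)}f(x\mp sv,v)\,ds\,d\xi,
\qquad f\in L^1(X\times V).
\end{equation}

Throughout, we assume as in [BJ2, Theorem 3.1] that
\begin{equation}\label{hyp}
\begin{gathered}
\sigma:X\times V\to[0,\infty)\ \text{ and }\ k:X\times V\times V\to[0,\infty)\\
\text{are bounded and continuous.}
\end{gathered}
\end{equation}
Set $\sigma_p(x,v')=\int_Vk(x,v',v)\,dv$. The attenuations along a
segment, up to the exit point, and along a broken ray are
\begin{gather*}
a(x,v,s)=\exp\Big(-\int_0^s\sigma(x+pv,v)\,dp\Big),\qquad
a_+(x,v)=a(x,v,\tau_+(x,v)),\\
E_+(x',v',s,v)=a(x',v',s)\,a_+(x'+sv',v),
\end{gather*}
the last for $(x',v')\in\Gamma_-$, $0<s<\tau_+(x',v')$ and $v\in V$.

The function $\tau_+$ is continuous on $(X\times V)\cup\Gamma_-$.
Indeed, by convexity, $x+sv\in X$ for $0<s<\tau_+(x,v)$ and
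$x+sv\notin\bar X$ for $s>\tau_+(x,v)$, and for fixed $s$ both
conclusions are open conditions on $(x,v)$. By dominated convergence,
$a_+$ and $E_+$ are continuous as well.

\subsection{The transport equation and the albedo operator}

Fix $T>\eta>0$. Put $Q=(0,T)\times X\times V$ and
$\Sigma_\pm=(0,T)\times\Gamma_\pm$, the latter with the measure
$dt\,d\xi$. All densities are extended by zero to negative times. Given
$\phi\in L^1(\Sigma_-)$ vanishing for $t>\eta$, consider
\begin{equation}\label{eq}
\begin{gathered}
(\pa_t+v\cdot\nabla_x+\sigma)u=\int_Vk(x,v',v)u(t,x,v')\,dv'\quad\text{in }Q,\\
u|_{\Sigma_-}=\phi,\qquad u|_{t=0}=0.
\end{gathered}
\end{equation}
An $L^1$ solution is absolutely continuous along almost every
characteristic, and its traces are its end values. Thus \eqref{eq} is
equivalent to $u=J\phi+Ku$, where, with $\tau_-=\tau_-(x,v)$,
\begin{align*}
J\phi(t,x,v)&=a(x-\tau_-v,v,\tau_-)\,\phi(t-\tau_-,x-\tau_-v,v),\\
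Kw(t,x,v)&=\int_0^{\tau_-}\!\!\int_V
a(x-rv,v,r)\,k(x-rv,v',v)\,w(t-r,x-rv,v')\,dv'dr.
\end{align*}
The same formulas give the traces on $\Sigma_+$.

In the norm of $L^1(X\times V)$ we have
$\|J\phi(t)\|\le\|\phi\|_{L^1(\Sigma_-)}$ by \eqref{chords}, and
$\|Kw(t)\|\le\|\sigma_p\|_\infty\int_0^t\|w(s)\|\,ds$. So the unique
solution is $u=\sum_{n\ge0}K^nJ\phi$, and
\begin{equation}\label{mass}
\|u\|_{L^1(Q)}\le Te^{T\|\sigma_p\|_\infty}\|\phi\|_{L^1(\Sigma_-)}.
\end{equation}
The albedo operator is $A\phi=u|_{\Sigma_+}$. We denote by
$\|\cdot\|_{\eta,T}$ the operator norm from
$L^1((0,\eta)\times\Gamma_-,dt\,d\xi)$ to $L^1(\Sigma_+)$.

\subsection{Testing the outgoing flux}

Call a bounded Borel function $\psi$ on $\R\times\R^d\times V$
\emph{invariant} if it depends only on $(x-tv,v)$, that is, if it is
constant along free flights. Write
$\langle\psi,h\rangle=\int_{\Sigma_+}\psi h\,dt\,d\xi$.

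\begin{lemma}\label{lem}
Let $\psi$ be invariant. For $w\in L^1(Q)$,
\begin{equation}\label{last}
|\langle\psi,Kw\rangle|\le\|k\|_\infty\int_Q|w(t,x,v')|
\Big(\int_V|\psi(t,x,v)|\,dv\Big)dt\,dx\,dv'.
\end{equation}
If $\phi$ vanishes for $t\ge T-D$, then
\begin{equation}\label{ball}
\langle\psi,J\phi\rangle=\int_{\Sigma_-}\phi\,\psi\,a_+\,dt\,d\xi.
\end{equation}
If $\phi$ vanishes for $t\ge T-2D$, then
\begin{multline}\label{single}
\langle\psi,KJ\phi\rangle=\int_{\Sigma_-}\phi(t',x',v')
\int_V\int_0^{\tau_+(x',v')}\psi(t'+s,x'+sv',v)\\
\times k(x'+sv',v',v)\,E_+(x',v',s,v)\,ds\,dv\,dt'\,d\xi(x',v').
\end{multline}
\end{lemma}

\begin{proof}
For \eqref{ball}, pass from the exit point to the entry point, which
preserves $dt\,d\xi$ and $\psi$. In $\langle\psi,Kw\rangle$, take the
collision point $(t-r,x-rv)$ as the new variable. By \eqref{chords},
\[
\langle\psi,Kw\rangle=\int_Q\int_V w(t,x,v')\,k(x,v',v)\,a_+(x,v)\,\psi(t,x,v)\,
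\mathbf 1_{\{t+\tau_+(x,v)<T\}}\,dv\,dt\,dx\,dv'.
\]
This gives \eqref{last}. For $w=J\phi$, substitute
$(t,x)=(t'+s,x'+sv')$ with $(x',v')\in\Gamma_-$, again by
\eqref{chords}. Then $w=a(x',v',s)\phi(t',x',v')$, and the indicator
equals $1$ when $t'<T-2D$. This gives \eqref{single}.
\end{proof}

\section{Stability results for the inverse problem}
\label{sec:stab}

\subsection{Decomposition of the albedo operator}

Substituting $u=J\phi+Ku$ into itself yields
\begin{equation}\label{dec}
A\phi=J\phi+Ku=J\phi+KJ\phi+K^2u\qquad\text{on }\Sigma_+.
\end{equation}
The last three terms are the ballistic, single scattering and multiple
scattering parts.

Fix $(x_0,v_0)\in\Gamma_-$. For $v\ne v_0$, define $S(t,x,v)\in\R$ and
$R(t,x,v)\in\R^d$ by the orthogonal decomposition
\begin{equation}\label{SR}
x-x_0-tv=S\,(v_0-v)+R,\qquad R\perp v_0-v.
\end{equation}
Both depend only on $(x-tv,v)$. A particle that starts from $(x_0,v_0)$
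at time $0$ and scatters only at time $s$ leaves with $S=s$ and $R=0$.
We shall therefore observe the outgoing flux on the set
\[
Z_\ep=\{(t,x,v):|v-v_0|\ge\ep,\ |R(t,x,v)|\le c\ep\},\qquad c=D+2,\quad\ep>0.
\]
Multiple scattering is negligible there.

\begin{proposition}\label{prop}
There is a function $\omega$, with $\omega(\ep)\to0$ as $\ep\to0$, such that
\[
|\langle\psi,K^2w\rangle|\le\omega(\ep)\,\|k\|_\infty^2\,\|w\|_{L^1(Q)}
\]
for all $w\in L^1(Q)$ and all invariant $\psi$ with $|\psi|\le\mathbf 1_{Z_\ep}$.
\end{proposition}

\subsection{First stability result}

Let $(\tilde\sigma,\tilde k)$ be a second pair satisfying \eqref{hyp},
and mark the associated objects with a tilde. On
$\Gamma_-\times\R\times V$, define
\[
F(x',v',s,v)=k(x'+sv',v',v)E_+(x',v',s,v)
-\tilde k(x'+sv',v',v)\tilde E_+(x',v',s,v)
\]
if $0<s<\tau_+(x',v')$, and $F=0$ otherwise. This function is bounded,
and it is continuous wherever $s\notin\{0,\tau_+(x',v')\}$.

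\begin{theorem}\label{thm1}
Let $X$ be as in section \ref{sec:fwd}, let $T>\eta>0$, and let both
pairs of coefficients satisfy \eqref{hyp}. For every
$(x_0,v_0)\in\Gamma_-$, with $\tau_0=\tau_+(x_0,v_0)$, the following hold.
\begin{itemize}
\item[i.] If $T>D$, then
\begin{equation}\label{est1}
|a_+-\tilde a_+|(x_0,v_0)\le\|A-\tilde A\|_{\eta,T}.
\end{equation}
\item[ii.] If $T>2D$, then
\begin{equation}\label{est2}
|a_+-\tilde a_+|(x_0,v_0)+\int_V\int_0^{\tau_0}|F(x_0,v_0,s,v)|\,ds\,dv
\le\|A-\tilde A\|_{\eta,T}.
\end{equation}
In particular,
\begin{multline}\label{est3}
\int_V\int_0^{\tau_0}|k-\tilde k|(x_0+sv_0,v_0,v)\,E_+(x_0,v_0,s,v)\,ds\,dv
\le\|A-\tilde A\|_{\eta,T}\\
+\tau_0\sup_{0<s<\tau_0}\tilde\sigma_p(x_0+sv_0,v_0)
\sup_{\substack{0<s<\tau_0\\ v\in V}}|E_+-\tilde E_+|(x_0,v_0,s,v).
\end{multline}
\end{itemize}
\end{theorem}

Estimates \eqref{est1} and \eqref{est3} are exactly [BJ2, Theorem 3.1].
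The slightly stronger \eqref{est2} is what the proof produces.

\subsection{Second stability result}

For completeness we also derive [BJ2, Theorem 3.2]. Here $H^s(X)$ is the
space of restrictions of $H^s(\R^d)$, with the quotient norm. Given
$\tilde r,M>0$, let $\mathcal M$ consist of the pairs satisfying
\eqref{hyp} with $\sigma=\sigma(x)$,
$\|\sigma\|_{H^{d/2+\tilde r}(X)}\le M$ and $\|\sigma_p\|_\infty\le M$.

\begin{theorem}\label{thm2}
Let $(\sigma,k),(\tilde\sigma,\tilde k)\in\mathcal M$ and
$\delta=\|A-\tilde A\|_{\eta,T}$.
\begin{itemize}
\item[i.] If $T>D$ and $-\frac12\le s<\frac d2+\tilde r$, then
\[
\|\sigma-\tilde\sigma\|_{H^s(X)}\le C\delta^\kappa,\qquad
\kappa=\frac{d+2(\tilde r-s)}{d+1+2\tilde r},\quad C=C(X,M,s,\tilde r).
\]
\item[ii.] If $T>2D$ and $0<r<\tilde r$, then for every $(x_0,v_0)\in\Gamma_-$,
\begin{gather*}
\int_V\int_0^{\tau_+(x_0,v_0)}|k-\tilde k|(x_0+pv_0,v_0,v)\,dp\,dv
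\le C(\delta^\kappa+\delta),\\
\|k-\tilde k\|_{L^1(X\times V\times V)}\le C(\delta^\kappa+\delta),
\end{gather*}
where $\kappa=\frac{2(\tilde r-r)}{d+1+2\tilde r}$ and $C=C(X,M,r,\tilde r)$.
\end{itemize}
\end{theorem}

\section{Proof of Proposition \ref{prop}}
\label{sec:prop}

Let $\rho(t,x)=\int_V|w(t,x,v')|\,dv'$, extended by zero to
$\R\times\R^d$. Then
\[
|Kw(t,x,v_1)|\le\|k\|_\infty\int_0^D\rho(t-r,x-rv_1)\,dr.
\]
Apply \eqref{last} with $Kw$ in place of $w$, and translate $(t,x)$ by
$(r,rv_1)$:
\begin{equation}\label{two}
|\langle\psi,K^2w\rangle|\le\|k\|_\infty^2\int\rho(t,x)\int_{V\times V}\int_0^D
\mathbf 1_{Z_\ep}(t+r,x+rv_1,v)\,dr\,dv\,dv_1\,dt\,dx.
\end{equation}
Let $P_v$ be the orthogonal projection onto $(v_0-v)^\perp$. By \eqref{SR},
\[
R(t+r,x+rv_1,v)=R(t,x,v)+r\,P_v(v_1-v).
\]
As $r$ varies, this point moves along a line with speed $|P_v(v_1-v)|$.
It spends a time at most $2c\ep/|P_v(v_1-v)|$ in a ball of radius
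$c\ep$, whatever $(t,x)$ is. Since $\int\rho=\|w\|_{L^1(Q)}$,
\eqref{two} gives the required inequality with
\[
\omega(\ep)=\int_{V\times V}\min\Big(D,\frac{2c\ep}{|P_v(v_1-v)|}\Big)\,dv\,dv_1 .
\]
Now $P_v(v_1-v)=0$ means that $v_1$ lies on the line through $v$ and
$v_0$, which meets the sphere only at these two points. Hence
$P_v(v_1-v)\ne0$ for almost every $(v,v_1)$, as $d\ge2$. By dominated
convergence, $\omega(\ep)\to0$. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\label{sec:thm}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $0<\ep<\eta$, let $\phi_\ep$ be the indicator function of
\[
U_\ep=\{(t',x',v')\in\Sigma_-:\ t'<\ep,\ |x'-x_0|<\ep,\ |v'-v_0|<\ep\},
\]
normalized in $L^1(\Sigma_-)$. By \eqref{mass}, the corresponding
solutions $u_\ep$, $\tilde u_\ep$ are bounded in $L^1(Q)$ uniformly in
$\ep$. Moreover,
\begin{equation}\label{dual}
|\langle\psi,(A-\tilde A)\phi_\ep\rangle|\le\|A-\tilde A\|_{\eta,T}
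\qquad\text{whenever }|\psi|\le1.
\end{equation}
All limits below are taken as $\ep\to0$.

\medskip\noindent\emph{Part i.}
Let $\ep<T-D$ and $\psi^0_\ep=\mathbf 1_{\{|v-v_0|<\ep\}}$. By
\eqref{ball} and the continuity of $a_+$, we have
$\langle\psi^0_\ep,J\phi_\ep\rangle\to a_+(x_0,v_0)$. By \eqref{last},
$\langle\psi^0_\ep,Ku_\ep\rangle\to0$, since $\int_V\psi^0_\ep\,dv\to0$.
The same holds for the second pair, so \eqref{dec} gives
\begin{equation}\label{lim0}
\langle\psi^0_\ep,(A-\tilde A)\phi_\ep\rangle\to(a_+-\tilde a_+)(x_0,v_0).
\end{equation}
Together with \eqref{dual}, this proves \eqref{est1}.

\medskip\noindent\emph{Part ii.}
Let $\ep<T-2D$. Write $F_0(s,v)=F(x_0,v_0,s,v)$ and take the invariant
function
\[
\psi^1_\ep(t,x,v)=\sgn F_0\big(S(t,x,v),v\big)\ \text{ on }Z_\ep,
\qquad\psi^1_\ep=0\ \text{ elsewhere}.
\]
We test the three terms of \eqref{dec}, for both pairs, against
$\psi^1_\ep$. The ballistic terms vanish by \eqref{ball}, because
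$U_\ep$ and $Z_\ep$ are disjoint. The multiple scattering terms tend to
zero by Proposition \ref{prop}. Hence \eqref{single} gives
\begin{equation}\label{red}
\langle\psi^1_\ep,(A-\tilde A)\phi_\ep\rangle
=\int_V\int_0^Dm_\ep(s,v)\,ds\,dv+o(1),
\end{equation}
where $m_\ep(s,v)$ is the average over $(t',x',v')\in U_\ep$ of
\begin{equation}\label{prod}
\psi^1_\ep(t'+s,x'+sv',v)\,F(x',v',s,v).
\end{equation}

Fix $v\ne v_0$ and $s\in(0,D)$ with $s\ne\tau_0$. We claim that
\eqref{prod} tends to $|F_0(s,v)|$ uniformly on $U_\ep$. Its second
factor tends uniformly to $F_0(s,v)$ by continuity, which settles the
case $F_0(s,v)=0$. Suppose that $F_0(s,v)\ne0$. At the point
$(t,x)=(t'+s,x'+sv')$ we have
\[
x-x_0-tv=s(v_0-v)+e,\qquad e=(x'-x_0)+s(v'-v_0)-t'v,
\]
and $|e|\le c\ep$. Comparison with \eqref{SR} shows that
\[
|R(t,x,v)|\le c\ep,\qquad|S(t,x,v)-s|\le\frac{c\ep}{|v-v_0|}.
\]
Thus $(t,x,v)\in Z_\ep$ once $\ep\le|v-v_0|$. Since $F_0(\cdot,v)$ has
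constant sign near $s$, the first factor in \eqref{prod} equals
$\sgn F_0(s,v)$ on all of $U_\ep$ for small $\ep$. The claim follows.

So $m_\ep\to|F_0|$ almost everywhere, and $|m_\ep|\le\sup|F|$. By
\eqref{red} and dominated convergence,
\begin{equation}\label{lim1}
\langle\psi^1_\ep,(A-\tilde A)\phi_\ep\rangle\to
\int_V\int_0^{\tau_0}|F_0(s,v)|\,ds\,dv.
\end{equation}
Since $\psi^0_\ep\psi^1_\ep=0$, we may apply \eqref{dual} to
$\psi^1_\ep\pm\psi^0_\ep$. With the appropriate sign, \eqref{lim0} and
\eqref{lim1} yield \eqref{est2}. Finally, \eqref{est3} follows by
integrating the inequality
\[
|k-\tilde k|\,E_+\le|F_0|+\tilde k\,|E_+-\tilde E_+|
\]
over $(0,\tau_0)\times V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
This deduction is the usual one [W, BJ1, BJ2]. By Sobolev embedding,
$\|\sigma\|_\infty,\|\tilde\sigma\|_\infty\le C$, so $a_+$, $\tilde a_+$
and $E_+$ are bounded below by $1/C$. Extend $f=\sigma-\tilde\sigma$ by
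zero and let $Pf(y,v)=\int_\R f(y+pv)\,dp$, $y\in v^\perp$, be its X-ray
transform. By \eqref{est1} and the mean value theorem, $|Pf|\le C\delta$.
Also $Pf$ vanishes unless $y$ is in the projection of $X$. For fixed
$v$, the Fourier transform of $Pf(\cdot,v)$ is a constant multiple of
$\hat f|_{v^\perp}$, so Plancherel's formula gives
\[
\|f\|_{H^{-1/2}(X)}^2\le\int_{\R^d}\frac{|\hat f(\zeta)|^2}{|\zeta|}\,d\zeta
=c_d\int_V\int_{v^\perp}|Pf|^2\,dy\,dv\le C\delta^2 .
\]
A bounded Lipschitz domain has a linear extension operator that is
bounded from $H^s(X)$ to $H^s(\R^d)$ for all real $s$ simultaneously
[R]. H\"older's inequality on the Fourier side therefore gives
\[
\|f\|_{H^s(X)}\le C\|f\|_{H^{-1/2}(X)}^{\kappa}\|f\|_{H^{d/2+\tilde r}(X)}^{1-\kappa},
\qquad s=-\tfrac\kappa2+(1-\kappa)\big(\tfrac d2+\tilde r\big).
\]
This proves i.

For ii, take $s=d/2+r$ in i. Sobolev embedding gives
$\|f\|_\infty\le C\delta^\kappa$, whence
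$|E_+-\tilde E_+|\le2D\|f\|_\infty\le C\delta^\kappa$. Inserting this,
$E_+\ge1/C$ and $\tilde\sigma_p\le M$ in \eqref{est3} proves the first
estimate. The second follows by integrating over $\Gamma_-$ and using
\eqref{chords}.
\end{proof}

\section*{References}
\begin{itemize}
\item[{[B]}] G. Bal, {\it Inverse transport theory and applications},
Inverse Problems {\bf 25}, 053001 (2009).

\item[{[BJ1]}] G. Bal and A. Jollivet, {\it Stability estimates in
stationary inverse transport}, Inverse Probl. Imaging {\bf 2}, 427--454
(2008); arXiv:0804.1320.

\item[{[BJ2]}] G. Bal and A. Jollivet, {\it Stability for time-dependent
inverse transport}, SIAM J. Math. Anal. {\bf 42}, 679--700 (2010).
Theorem numbers refer to arXiv:0809.0906.

\item[{[BJ3]}] G. Bal and A. Jollivet, {\it Generalized stability
estimates in inverse transport theory}, Inverse Probl. Imaging {\bf 12},
59--90 (2018); arXiv:1703.00691.

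\item[{[CMR]}] R. Cipolatti, C. M. Motta and N. C. Roberty, {\it
Stability estimates for an inverse problem for the linear Boltzmann
equation}, Rev. Mat. Complut. {\bf 19}, 113--132 (2006).

\item[{[CS1]}] M. Choulli and P. Stefanov, {\it Inverse scattering and
inverse boundary value problems for the linear Boltzmann equation},
Comm. Partial Differential Equations {\bf 21}, 763--785 (1996).

\item[{[CS2]}] M. Choulli and P. Stefanov, {\it An inverse boundary
value problem for the stationary transport equation}, Osaka J. Math.
{\bf 36}, 87--104 (1999).

\item[{[MST]}] S. McDowall, P. Stefanov and A. Tamasan, {\it Stability
of the gauge equivalent classes in inverse stationary transport},
Inverse Problems {\bf 26}, 025006 (2010); arXiv:0905.0626.

\item[{[R]}] V. S. Rychkov, {\it On restrictions and extensions of the
Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains},
J. London Math. Soc. (2) {\bf 60}, 237--257 (1999).

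\item[{[W]}] J.-N. Wang, {\it Stability estimates of an inverse problem
for the stationary transport equation}, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf 70}, 473--495 (1999).
\end{itemize}
\end{document}
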